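\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Was}{\mathcal W}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\dd}{\,\mathrm d}

\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{The sharp weak error of the Euler scheme for path-dependent functionals of diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Euler scheme with $n$ steps approximates the trajectories of a diffusion at rate $n^{-1/2}$ and its marginal laws at rate $n^{-1}$. The rate for the law of the whole path, measured in the Wasserstein distance of the supremum norm, has remained open. Alfonsi, Jourdain and Kohatsu-Higa obtained the bound $n^{-2/3+\epsilon}$ for scalar elliptic equations, and Cl\'ement and Gloter improved it to $\log n/n$ for a linear diffusion coefficient. In this paper we prove the bound $\log n/n$ for scalar equations without ellipticity and for elliptic equations in every dimension. We also prove a matching lower bound, so the logarithm cannot be removed. The upper bound rests on a span condition on the diffusion vector fields, and we show that this condition is necessary when their rank is constant.
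\end{abstract}

\end{frontmatter}

\section{Introduction}

Time discretisation is the standard way to compute expectations of functionals of a diffusion, and the Euler scheme is by far the most common method. Many functionals that arise in finance and physics, such as ranges, drawdowns and running averages, depend on the entire trajectory. It is therefore important to know how well the scheme reproduces the law of the path.

We consider the $d$-dimensional equation
\begin{align}\label{sde}
X_t=x_0+\int_0^t\mu(X_s)\dd s+\int_0^t\sigma(X_s)\dd W_s,\qquad t\in[0,1],
\end{align}
where $W$ is a $q$-dimensional Brownian motion. With $t_i=i/n$, the continuous-time Euler scheme is given by $X^n_0=x_0$ and
\begin{align}\label{euler}
X^n_t=X^n_{t_i}+\mu(X^n_{t_i})(t-t_i)+\sigma(X^n_{t_i})(W_t-W_{t_i}),\qquad t\in[t_i,t_{i+1}].
\end{align}
Two rates are classical. The strong error $\sup_t|X_t-X^n_t|$ is of order $n^{-1/2}$, and in general not smaller (see \cite{kp92,jp98}). The weak error $\E[f(X_1)]-\E[f(X^n_1)]$ is of order $n^{-1}$ (see \cite{tt90,bt96}). Order one is also known for some special path-dependent functionals that lead to a partial differential equation, for example for killed diffusions \cite{gobet00}. For general functionals the natural quantity is
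\begin{align}\label{dual}
\Was_1(X,X^n)=\sup_F\big|\E[F(X)]-\E[F(X^n)]\big|,
\end{align}
where $F$ runs through all functionals that are $1$-Lipschitz for the supremum norm. This is the Wasserstein distance between the two laws on path space.

Alfonsi, Jourdain and Kohatsu-Higa \cite{ajk14} proved that \eqref{dual} is $O(n^{-2/3+\epsilon})$ for one-dimensional uniformly elliptic equations. This left open whether order one can be reached. Cl\'ement and Gloter \cite{cg17} obtained $O(\log n/n)$ in dimension one when $\sigma$ is linear, by means of the Koml\'os--Major--Tusn\'ady construction \cite{kmt75}. In higher dimensions, order one up to a logarithm is known for the marginal laws \cite{ajk15}. Couplings of order one have also been constructed by Cruzeiro, Malliavin and Thalmaier \cite{cmt04} and by Davie \cite{davie14}. They concern schemes of Milstein type, which retain second order terms that are absent from \eqref{euler}. We are not aware of a bound of order one, even up to logarithms, for the path of the Euler scheme with a general nonlinear $\sigma$.

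The aim of this paper is to determine the exact rate. We show that, for every $p\ge1$ and all large $n$,
\begin{align}\label{rate}
c\,\frac{\log n}{n}\le \Was_p(X,X^n)\le C_p\,\frac{\log n}{n}.
\end{align}
The upper bound needs two derivatives of the coefficients and a span condition, which holds automatically for scalar equations and for uniformly elliptic equations with bounded $\sigma$. The lower bound holds as soon as the small increments of $X$ are skewed to leading order. For $d=q=1$ this means $\sigma\sigma'(x_0)\neq0$.

Our starting point is the method of Duembgen and Podolskij \cite{dp15} for path-dependent functionals of It\^o semimartingales. They regard the incremental process on a short window as a random path and freeze the volatility on that window. They then pair the G\^ateaux derivative of the functional with the first correction, an iterated Brownian integral, and observe that terms which are odd in $W$ have mean zero. The Euler scheme is exactly this frozen approximation. However, our functional sees all windows at once, and the corrections add up to a process of size $n^{-1/2}$. The new step is to use Gaussian integration by parts to spread each correction over the forward windows of lengths $1/n,2/n,4/n,\ldots$ On each of these windows the argument of freezing and parity applies, and each of the roughly $\log_2 n$ lengths contributes $O(1/n)$.

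The dyadic structure is an infinitesimal counterpart of the construction in \cite{kmt75}, although we use no strong approximation theorem. Measure-preserving changes of the driving noise were used in \cite{cmt04}, and Malliavin duality was applied to weak errors in \cite{ckl06}.

Section 2 contains the two bounds in \eqref{rate}, and Section 3 presents examples and applications. Section 4 treats equations for which the span condition fails. All proofs are given in Section 5.

\section{Error Bounds on Path Space}

We first fix some notation. The space $C([0,1];\R^d)$ carries the supremum norm $\|\cdot\|_\infty$, and $\|\cdot\|_p$ is the norm of $L^p(\PP)$ for $p<\infty$. For continuous processes $Y,Z$ we set
\[
\Was_p(Y,Z):=\inf \E\big[\|Y'-Z'\|_\infty^p\big]^{1/p},
\]
where the infimum runs over all pairs $(Y',Z')$ such that $Y'$ has the law of $Y$ and $Z'$ has the law of $Z$. For $p=1$ this agrees with \eqref{dual} by Kantorovich duality.

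The columns of $\sigma$ are denoted by $\sigma_1,\ldots,\sigma_q$, and $\nabla$ stands for the Jacobian matrix. Repeated indices $a,b,c$ are summed over $\{1,\ldots,q\}$. We put
\[
g_{ab}:=(\nabla\sigma_b)\,\sigma_a .
\]

\subsection{Upper Bound}

We work with the following two conditions.
\begin{enumerate}
\item[(A)] The functions $\mu,\sigma_1,\ldots,\sigma_q$ are twice continuously differentiable with bounded first and second derivatives, and the matrices $\nabla g_{ab}$ are bounded.
\item[(B)] There are bounded Borel functions $\Gamma^c_{ab}:\R^d\to\R$ such that $g_{ab}=\Gamma^c_{ab}\,\sigma_c$ for all $a,b$.
\end{enumerate}
The last requirement in (A) follows from the others when $\sigma$ is bounded or affine.

\begin{theor}[Upper Bound]\label{upper}
Assume (A) and (B). For every $p\ge1$ there is a constant $C_p$ such that
\[
\Was_p(X,X^n)\le C_p\,\frac{\log n}{n},\qquad n\ge2 .
\]
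In particular, $|\E[F(X)]-\E[F(X^n)]|\le C_1L\log n/n$ for every functional $F$ that is $L$-Lipschitz for the supremum norm.
\end{theor}

\begin{remark}
The proof rearranges the driving noise in an anticipating way. The theorem compares two laws, and so it is consistent with the strong rate $n^{-1/2}$, for which $X$ and $X^n$ share the same Brownian motion.
\end{remark}

\subsection{Lower Bound}

We now turn to the optimality of the rate. For $\lambda,x\in\R^d$ let
\[
\gamma_\lambda(x):=\langle\lambda,g_{ab}(x)\rangle\,\langle\lambda,\sigma_a(x)\rangle\,\langle\lambda,\sigma_b(x)\rangle .
\]

\begin{theor}[Lower Bound]\label{lower}
Assume (A), and suppose that $\gamma_\lambda(x_0)\ne0$ for some $\lambda\in\R^d$. Then
\[
\liminf_{n\to\infty}\ \frac{n}{\log n}\,\Was_1(X,X^n)>0 .
\]
If (B) holds as well, then \eqref{rate} holds for every $p\geq 1$ and all large $n$.
\end{theor}

\begin{remark}
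With $\Sigma=\sigma\sigma^\top$, the number $2\gamma_\lambda$ is the derivative of $\lambda^\top\Sigma\lambda$ in the direction $\Sigma\lambda$. The third cumulant of $\langle\lambda,X_h\rangle$ is $3\gamma_\lambda(x_0)h^2+o(h^2)$ as $h\to0$, whereas an Euler step is Gaussian. Some hypothesis of this kind is needed, since for constant $\sigma$ even the strong error is $O(1/n)$.
\end{remark}

\begin{remark}
The functional used in the proof is the sum of the largest and the smallest normalised increment over the grid. It depends only on the values at $t_0,\ldots,t_n$. Hence $\log n/n$ is also the exact rate for the two discrete skeletons.
\end{remark}

\section{Examples and Applications}

In this section we check (B) for the main classes of models and draw some consequences. Condition (A) is assumed throughout.

\paragraph{Example 1}
Let $d=1$. Then $g_{ab}=\sigma_b'\sigma_a$, and (B) holds with $\Gamma^c_{ab}=\sigma_b'\one_{\{a=c\}}$. Thus Theorem \ref{upper} applies to scalar equations even when $\sigma$ has zeros. This improves the rate $n^{-2/3+\epsilon}$ of \cite{ajk14} and removes the linearity assumption of \cite{cg17}. For $q=1$ we have $\gamma_1=\sigma^3\sigma'$. In particular, the rate found in \cite{cg17} is optimal for geometric Brownian motion.

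\paragraph{Example 2}
Let $d$ be arbitrary, let $\sigma$ be bounded, and suppose that $\sigma\sigma^\top\ge\epsilon\,\mathrm{Id}$ for some $\epsilon>0$. Then (B) holds with
\[
(\Gamma^c_{ab})_{c\le q}=\sigma^\top(\sigma\sigma^\top)^{-1}g_{ab}.
\]
The same formula covers systems in which some coordinates carry no noise and the others have a bounded, uniformly elliptic diffusion matrix. Examples are kinetic equations, integrated diffusions and equations with time-dependent coefficients.

\paragraph{Example 3}
In the multi-asset model $\sigma(x)=\mathrm{diag}(x)Q$, with $Q$ an invertible matrix, we have $g_{ab}(x)=\mathrm{diag}(x)(Q_{ja}Q_{jb})_{j\le d}$, with no sum over $j$. Hence (B) holds with constant $\Gamma$.

\paragraph{Example 4}
The range $\sup_{s,t}|x(t)-x(s)|$, the maximal drawdown of a coordinate, and any Lipschitz function of finitely many maxima, minima and averages are Lipschitz functionals. Under (B) their weak error is therefore $O(\log n/n)$.

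Distribution functions can be treated too. Let $F$ be $1$-Lipschitz and suppose that $F(X)$ has a bounded density. Theorem \ref{upper} and Markov's inequality give, for all $\delta>0$ and $p\geq 1$,
\[
\sup_{y\in\R}\big|\PP[F(X^n)\le y]-\PP[F(X)\le y]\big|\le C\delta+\Big(\frac{C_p\log n}{n\delta}\Big)^p .
\]
With $\delta=n^{-1+\epsilon}$ and $p$ large, the right side is $O(n^{-1+\epsilon})$.

\section{Error Bounds for Degenerate Diffusions}

Condition (B) says that the term neglected by the Euler scheme points in a direction in which the noise can move the process. If this is not so, the rate deteriorates by a power of $n$.

\begin{theor}\label{degenerate}
Assume (A). Suppose that $\sigma$ has constant rank near $x_0$, and that $g_{ab}(x_0)$ is not in the range of $\sigma(x_0)$ for some $a,b$. Then
\[
\liminf_{n\to\infty}\ n^{3/4}\,\Was_1(X,X^n)>0 .
\]
\end{theor}

Consequently, if $\sigma$ has constant rank and the conclusion of Theorem \ref{upper} holds for every starting point, then $g_{ab}(x)$ lies in the range of $\sigma(x)$ for all $x,a,b$. This is (B), apart from the boundedness of $\Gamma$.

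\begin{remark}
We do not determine the exact rate when (B) fails. It can be as slow as the strong rate. For $X=(W,\int_0^\cdot W\dd W)$ the terminal value lies on the parabola $2x_2=x_1^2-1$, while $X^n_1$ is at a distance of order $n^{-1/2}$ from it.
\end{remark}

\section{Proofs}

Throughout this section $h=1/n$, $n\ge2$, and $(\F_t)$ is the filtration of $W$. It suffices to consider $p\ge2$. Constants are denoted by $C$ or $C_p$. They may depend on $x_0$ and on the coefficients, but not on $n$, on the parameter $\theta$ below, or on any time or scale index. For a random variable $Z$ we write $Z=O(\epsilon)$ if $\|Z\|_p\le C_p\epsilon$ for every $p<\infty$. Matrices carry the operator norm.

\paragraph{Preliminaries}
For $t\in[t_i,t_{i+1}]$ put
\[
W_{i,t}:=W_t-W_{t_i},\qquad I^{ab}_{i,t}:=\int_{t_i}^tW^a_{i,s}\dd W^b_s,
\]
and let $\Delta_iW$ and $I_i^{ab}$ be their values at $t=t_{i+1}$. We will use the following maximal bound. If $Z_0,\ldots,Z_{3n}$ satisfy $\|Z_i\|_\varrho\le C\varrho^\alpha\epsilon$ for all $\varrho\ge2$, then
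\begin{align}\label{maxbound}
\max_i|Z_i|=O(\epsilon\log^\alpha n),
\end{align}
as one sees by taking $\varrho=p\vee\log n$. On the second Wiener chaos we have $\|\cdot\|_\varrho\le\varrho\|\cdot\|_2$ by hypercontractivity. Together with Doob's inequality this gives
\begin{align}\label{maxWI}
\max_{i<3n}\sup_t|W_{i,t}|=O\big(\sqrt{h\log n}\big),\qquad \max_{i<3n}\sup_t|I^{ab}_{i,t}|=O(h\log n).
\end{align}

For $\theta\in[0,1]$ we define a process $Y=Y^\theta$ on $[0,3]$. Writing $Y_i$ for $Y_{t_i}$, we set $Y_0=x_0$ and
\begin{align}\label{interp}
Y_t=Y_i+\mu(Y_i)(t-t_i)+\sigma_a(Y_i)W^a_{i,t}+\theta\, g_{ab}(Y_i)I^{ab}_{i,t},\qquad t\in[t_i,t_{i+1}].
\end{align}
Then $Y^0=X^n$, and $Y^1$ is the Milstein scheme. For $t_i\le r\le t\le t_{i+1}$ define a $d\times d$ matrix $M_{i,t}$ and a $d\times q$ matrix $S_{r,t}$ by
\begin{align*}
M_{i,t}&:=\mathrm{Id}+\nabla\mu(Y_i)(t-t_i)+\nabla\sigma_a(Y_i)W^a_{i,t}+\theta\,\nabla g_{ab}(Y_i)I^{ab}_{i,t},\\
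S_{r,t}\,e_c&:=\sigma_c(Y_i)+\theta\, g_{cb}(Y_i)(W^b_t-W^b_r)+\theta\, g_{ac}(Y_i)W^a_{i,r},
\end{align*}
where $(e_c)$ is the standard basis of $\R^q$.

Let $D$ be the Malliavin derivative, with values in $\mathfrak H:=L^2(\R_+;\R^q)$. By induction over $i$, the variable $Y_t$ belongs to $\mathbb D^{1,p}$ for all $p$ and is continuously differentiable in $\theta$. For fixed $n$, the variable $\sup_\theta|\partial_\theta Y_t|$ has moments of all orders. Differentiating \eqref{interp} we find that, for every random element $u$ of $\mathfrak H$, the process
\[
V_t:=\partial_\theta Y_t-\langle DY_t,u\rangle_{\mathfrak H}
\]
satisfies $V_0=0$ and
\begin{align}\label{recursion}
V_t=M_{i,t}V_{t_i}+g_{ab}(Y_i)I^{ab}_{i,t}-\int_{t_i}^tS_{r,t}\,u_r\dd r,\qquad t\in[t_i,t_{i+1}].
\end{align}

Let $M_i:=M_{i,t_{i+1}}$. Put $\widehat M_i:=M_i$ if $|M_i-\mathrm{Id}|\le1/2$, and $\widehat M_i:=\mathrm{Id}$ otherwise. We define
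\[
\Omega_n:=\{\widehat M_i=M_i\text{ for all }i<3n\},\qquad J_i:=\widehat M_{i-1}\cdots\widehat M_0,\qquad K_i:=J_i^{-1},
\]
with $J_0=\mathrm{Id}$, and
\[
P_r:=K_{j+1}S_{r,t_{j+1}}\quad\text{for }r\in[t_j,t_{j+1}),\qquad \overline P_i:=K_i\,\sigma(Y_i).
\]
Finally, let $\kappa:=\lceil\log_2n\rceil$. For $0\le i<n$ and $0\le k\le\kappa$ we introduce the forward windows
\[
A_{i,k}:=[t_i,\,t_i+\tau_k)\subset[0,3],\qquad \tau_k:=2^kh\le 2 .
\]

The first lemma collects standard estimates. Part (iii) is the freezing step on a window.

\begin{lemma}\label{standard}
Assume (A).
\begin{itemize}
\item[(i)] The variables $\sup_{t\le3}|Y_t|$, $\max_{i\le3n}(|J_i|+|K_i|)$ and $M_j\cdots M_i$, $i\le j<3n$, are $O(1)$. Moreover, $\PP[\Omega_n^c]\le C_Nn^{-N}$ for every $N$.
\item[(ii)] We have $\|X-Y^1\|_\infty=O(h)$ and $\|Y^1-Y^0\|_\infty=O(h^{1/2})$.
\item[(iii)] For $r\in A_{i,k}$ we have
\[
P_r-\overline P_i=L_{i,r}+O(\tau_k),\qquad L_{i,r}=O(\tau_k^{1/2}),
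\]
where $L_{i,r}$ is a linear combination of increments of $W$ within $[t_i,t_i+\tau_k]$ with $\F_{t_i}$-measurable coefficients.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The functions $\mu,\sigma_a,g_{ab}$ grow at most linearly. The bound on $Y$ thus follows from the inequalities of Burkholder and Gronwall.

By (A), the conditional probability of $\{|M_j-\mathrm{Id}|>1/2\}$ given $\F_{t_j}$ is at most $C_Nh^N$ for every $N$. This proves the bound on $\PP[\Omega_n^c]$. Together with the Neumann series, it also shows that each of $M_j$, $\widehat M_j$ and $\widehat M_j^{-1}$ has the form
\begin{align}\label{onestep}
\mathrm{Id}\pm\nabla\sigma_a(Y_j)\Delta_jW^a+r_j,\qquad \E\big[|r_j|^p\,\big|\,\F_{t_j}\big]\le C_ph^p,
\end{align}
with the minus sign for the inverse. The bounds on the products follow from the same two inequalities.

(ii) These are the classical strong rates, see \cite{kp92}; we recall the argument. For $Y=Y^1$ and $s\in[t_i,t_{i+1}]$, Taylor's formula gives
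\[
\sigma_b(Y_s)=\sigma_b(Y_i)+g_{ab}(Y_i)W^a_{i,s}+O(h),\qquad
\mu(Y_s)=\mu(Y_i)+(\nabla\mu\,\sigma_a)(Y_i)W^a_{i,s}+O(h).
\]
The integrals of $(\nabla\mu\,\sigma_a)(Y_i)W^a_{i,s}$ over complete steps are martingale differences of size $O(h^{3/2})$. The largest integral over an incomplete step has $L^p$-norm at most $C_pn^{1/p}h^{3/2}\le C_ph$. Hence $Y^1$ solves \eqref{sde} up to an additive error whose supremum is $O(h)$. In the same way $Y^0$ solves it up to $O(h^{1/2})$. Gronwall's lemma yields both claims.

(iii) Let $t_i\le t_j\le t_i+\tau_k$. By \eqref{interp} and \eqref{onestep},
\begin{align*}
Y_j-Y_i&=\sum_{l=i}^{j-1}\sigma_a(Y_l)\Delta_lW^a+O(\tau_k),\\
K_j-K_i&=-\sum_{l=i}^{j-1}K_l\nabla\sigma_a(Y_l)\Delta_lW^a+O(\tau_k).
\end{align*}
Both differences are $O(\tau_k^{1/2})$. By Burkholder's inequality, replacing $Y_l,K_l$ by $Y_i,K_i$ in the sums therefore costs $O(\tau_k)$. It follows that
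\begin{align*}
K_j&=K_i-K_i\nabla\sigma_a(Y_i)(W^a_{t_j}-W^a_{t_i})+O(\tau_k),\\
\sigma_c(Y_j)&=\sigma_c(Y_i)+g_{ac}(Y_i)(W^a_{t_j}-W^a_{t_i})+O(\tau_k),
\end{align*}
and $g_{ab}(Y_j)=g_{ab}(Y_i)+O(\tau_k^{1/2})$. We insert these expansions into the definition of $P_r$ and multiply out.
\end{proof}

The second lemma is an exponential bound for double integrals with an adapted kernel. It is needed to obtain the sharp power of the logarithm.

\begin{lemma}\label{expo}
Let $B_1,\ldots,B_N\subset\R_+$ be disjoint intervals. Suppose that $|B_j|\le2^{l_j}h$, where the $l_j$ are integers and no value occurs more than twice among them. Let $H(s,t)$ be a finite sum of terms $\xi\,\chi(s,t)$, where for some $r$ the variable $\xi$ is bounded and $\F_r$-measurable, and $\chi$ is a bounded Borel function supported in $[r,\infty)^2$. Assume that $H$ vanishes outside $(\bigcup_jB_j)^2$ and that
\[
|H(s,t)|\le h^{-1}2^{-(l_j\vee l_{j'})}\qquad\text{for }(s,t)\in B_j\times B_{j'} .
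\]
Then, for fixed $a,b$, the variable $G:=\int_0^\infty\int_0^tH(s,t)\dd W^a_s\dd W^b_t$ satisfies
\[
\E\big[\exp(|G|/34)\big]\le2^{1+N/4}.
\]
\end{lemma}

\begin{proof}
Put $\omega_{jj'}:=2^{|l_j-l_{j'}|/2}$, so that $\sum_{j'}\omega_{jj'}^{-1}\le12$. We introduce the Hilbert norms and random functions
\[
|f|_j^2:=\sum_{j'}\omega_{jj'}\int_{B_{j'}}f(t)^2\dd t,\qquad
Z_j(t):=\int_{B_j}\one_{\{s<t\}}H(s,t)\dd W^a_s .
\]
For $s\in B_j$ we have
\[
|H(s,\cdot)|_j^2\le\sum_{j'}\omega_{jj'}\,2^{l_{j'}}h^{-1}4^{-(l_j\vee l_{j'})}
=\frac1{2^{l_j}h}\sum_{j'}\omega_{jj'}^{-1}\le\frac{12}{|B_j|}.
\]
Thus $Z_j$ is a stochastic integral over $B_j$ with values in a Hilbert space, and the squared norm of its integrand is at most $12/|B_j|$. It\^o's formula for $|\cdot|_j^{2m}$ and induction over $m$ give
\[
\E\big[|Z_j|_j^{2m}\,\big|\,\F_{\inf B_j}\big]\le(2m-1)!!\,12^m,
\qquad\text{hence}\qquad
\E\big[\exp(|Z_j|_j^2/48)\,\big|\,\F_{\inf B_j}\big]\le\sqrt2 .
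\]
By the Cauchy--Schwarz inequality, the quadratic variation of the outer integral in $G$ satisfies
\[
\langle G\rangle=\int\Big(\sum_jZ_j(t)\Big)^2\dd t\le12\sum_j|Z_j|_j^2 .
\]
Each $Z_j$ is $\F_{\sup B_j}$-measurable and the intervals are disjoint. Successive conditioning therefore yields $\E[\exp(\langle G\rangle/576)]\le2^{N/2}$.

For $\beta=\pm1/34$ we have $\E[\exp(2\beta G-2\beta^2\langle G\rangle)]\le1$ and $2\beta^2\le1/576$. Applying the Cauchy--Schwarz inequality once more, we get
\[
\E[\exp(\beta G)]\le\E\big[\exp(2\beta^2\langle G\rangle)\big]^{1/2}\le2^{N/4}. \qedhere
\]
\end{proof}

\paragraph{Proof of Theorem \ref{upper}}
For each $\theta$ we will construct a random element $u$ of $\mathfrak H$, jointly measurable in $(\theta,\omega)$, such that
\begin{align}
\E[\langle DG,u\rangle_{\mathfrak H}]&=0\qquad\text{for all }G\in\mathbb D^{1,2},\label{divfree}\\
\|V\|_\infty&=O(h\log n),\label{small}
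\end{align}
where $V$ is the process in \eqref{recursion}, restricted to $[0,1]$. By the first property, $V$ and $\partial_\theta Y$ have the same effect on the law of $Y$. By the second, this law moves slowly in $\theta$.

\medskip\noindent\textit{Step 1: Construction of $u$.}
Let $\mathcal I_2,\mathcal I_3$ be the multiple Wiener integrals. We use the following fact (see \cite[Section 1.3]{nualart06}). For $\psi\in\mathfrak H^{\otimes3}$, the $\R^q$-valued process $z[\psi]_r:=\mathcal I_2(\psi(r,\cdot,\cdot))$ satisfies
\begin{align}\label{duality}
\E[\langle DG,z[\psi]\rangle_{\mathfrak H}]=\E[G\,\mathcal I_3(\psi)],\qquad G\in\mathbb D^{1,2},
\end{align}
and $\mathcal I_3(\psi)$ is unchanged if the three tensor factors of $\psi$ are permuted.

Fix $i<n$ and $a,b,c$. Put $p_k:=\tau_k^{-1}\one_{A_{i,k}}$ and $d_k:=p_{k-1}-p_k$, and consider the kernel
\[
\varphi^{abc}_i(r,s,t):=p_0(r)\,\one_{\{t_i\le s<t<t_{i+1}\}}\ e_c\otimes e_a\otimes e_b .
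\]
It satisfies $z[\varphi_i^{abc}]_r=p_0(r)I_i^{ab}e_c$. On $A_{i,0}^3$ we write
\begin{align}\label{split1}
p_0(r)\one_{\{s<t\}}=p_0(r)\Big(\one_{\{s<t\}}-\frac{t-t_i}h\Big)+p_0(r)\Big(\frac{t-t_i}h-\frac12\Big)+\frac{h^2}2\,p_0^{\otimes3}(r,s,t).
\end{align}
The first term has integral zero in $s$, and the second has integral zero in $t$. For the third we use the telescoping identity
\begin{align}\label{split2}
p_0^{\otimes3}=\sum_{k=1}^\kappa\big(d_k\otimes p_{k-1}\otimes p_{k-1}+p_k\otimes d_k\otimes p_{k-1}+p_k\otimes p_k\otimes d_k\big)+p_\kappa^{\otimes3},
\end{align}
in which every $d_k$ has integral zero.

We multiply all these terms by $e_c\otimes e_a\otimes e_b$. In each term other than $p_\kappa^{\otimes3}$ we then permute the tensor factors, so that the variable with integral zero comes first. Let $\psi^{abc}_{i,0}$ be the kernel obtained from the first two terms of \eqref{split1}. For $1\le k\le\kappa$, let $\psi^{abc}_{i,k}$ be $h^2/2$ times the kernel obtained from the $k$th summand of \eqref{split2}. Let $\psi^{abc}_{i,*}$ be $h^2/2$ times the kernel obtained from $p_\kappa^{\otimes3}$. For $0\le k\le\kappa$ we then have
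\begin{align}\label{kernel}
|\psi^{abc}_{i,k}|\le C\,8^{-k}h^{-1}\one_{A_{i,k}^3},\qquad \int\psi^{abc}_{i,k}(r,s,t)\dd r=0 .
\end{align}
The kernel $\psi^{abc}_{i,*}$ obeys the first of these bounds with $k=\kappa$.

By construction, the kernel
\[
\psi:=\varphi_i^{abc}-\sum_{k=0}^\kappa\psi^{abc}_{i,k}-\psi^{abc}_{i,*}
\]
has $\mathcal I_3(\psi)=0$, and $z[\psi]$ vanishes on $[0,t_i)$. Let $\xi$ be a smooth function, bounded with bounded derivatives, of finitely many values of $W$ on $[0,t_i]$. Then $\langle D\xi,z[\psi]\rangle_{\mathfrak H}=0$, and \eqref{duality} applied to $\xi G$ gives $\E[\xi\langle DG,z[\psi]\rangle_{\mathfrak H}]=0$. Hence
\begin{align}\label{conddiv}
\E\big[\langle DG,z[\psi]\rangle_{\mathfrak H}\,\big|\,\F_{t_i}\big]=0 .
\end{align}

Summing over $a,b,c$ again, we define
\[
w_i:=\Gamma^c_{ab}(Y_i)\,I_i^{ab}\,e_c,\qquad v^{i,k}:=\Gamma^c_{ab}(Y_i)\,z[\psi^{abc}_{i,k}],\quad k\in\{0,\ldots,\kappa,*\},
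\]
and
\[
u:=\sum_{i<n}\Big(h^{-1}\one_{A_{i,0}}\,w_i-\sum_{k=0}^\kappa v^{i,k}-v^{i,*}\Big).
\]
The variables $\Gamma^c_{ab}(Y_i)$ are bounded and $\F_{t_i}$-measurable, so \eqref{conddiv} implies \eqref{divfree}. By \eqref{kernel} and hypercontractivity,
\begin{align}\label{vsize}
\|v^{i,k}_r\|_\varrho\le C\varrho\,4^{-k}\one_{A_{i,k}}(r),\qquad
\|v^{i,*}_r\|_\varrho\le C\varrho\,4^{-\kappa}\one_{A_{i,\kappa}}(r),\qquad\varrho\ge2 .
\end{align}
A given time $r$ lies in $A_{i,k}$ for at most $2^k$ values of $i$. Therefore
\begin{align}\label{usize}
\|u_r\|_\varrho\le C\varrho,\qquad\varrho\ge2 .
\end{align}

\medskip\noindent\textit{Step 2: The size of $V$ on the grid.}
Condition (B) gives $g_{ab}(Y_i)I_i^{ab}=\sigma(Y_i)w_i$. We solve the recursion \eqref{recursion} and split the result into a main term and several error terms. On $\Omega_n$ we obtain, for $m\le n$,
\begin{align}\label{decomp}
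V_{t_m}=J_m\Big(U_m+R^1_m+\sum_{k=0}^\kappa R^{2,k}_m+R^3_m\Big),
\end{align}
where
\begin{align*}
U_m&:=\sum_{k=0}^\kappa\sum_{i<m}\overline P_i\int_0^{t_m}v^{i,k}_r\dd r,\\
R^1_m&:=\sum_{i<m}K_{i+1}\Big(\sigma(Y_i)-\frac1h\int_{t_i}^{t_{i+1}}S_{r,t_{i+1}}\dd r\Big)w_i,\\
R^{2,k}_m&:=\sum_{i<m}\int_0^{t_m}(P_r-\overline P_i)\,v^{i,k}_r\dd r,\\
R^3_m&:=\sum_{i<m}\int_0^{t_m}P_r\,v^{i,*}_r\dd r .
\end{align*}

\begin{lemma}\label{terms}
Assume (A) and (B). With all maxima taken over $m\le n$, we have
\begin{itemize}
\item[(i)] $\max_m|U_m|=O(h\log n)$,
\item[(ii)] $\max_m|R^1_m|=O(h)$,
\item[(iii)] $\max_m|R^{2,k}_m|=O(h)$, uniformly in $0\le k\le\kappa$,
\item[(iv)] $\max_m|R^3_m|=O(h)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For an integer $\ell\ge1$, let $U^\ell_m$ be defined as $U_m$, with $\overline P_i$ replaced by $\overline P_i\one_{\{|\overline P_i|\le\ell\}}$. Fix $m$. By \eqref{kernel}, the kernel
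\[
\int_0^{t_m}\psi^{abc}_{i,k}(r,\cdot,\cdot)\dd r
\]
is bounded by $C4^{-k}$, is supported in $A_{i,k}^2$, and vanishes unless $t_i<t_m<t_i+\tau_k$. For each $k$ there are fewer than $2^k$ such indices $i$, and for these $A_{i,k}\subset[t_m-\tau_k,t_m+\tau_k]$.

We write the double Wiener integrals as iterated It\^o integrals and move the $\F_{t_i}$-measurable factors inside. Each coordinate of $U^\ell_m$ becomes a sum of $q^2$ integrals of the form considered in Lemma \ref{expo}. With $l(s):=\min\{k\ge0:|s-t_m|\le 2^kh\}$, their kernels satisfy
\[
|H(s,t)|\le C\ell\sum_{k=0}^\kappa2^{-k}\one_{\{l(s)\vee l(t)\le k\}}
\le 2C\ell\;2^{-(l(s)\vee l(t))}\,\one_{\{l(s)\vee l(t)\le\kappa\}} .
\]
Each set $\{s\ge0:l(s)=k\}$ is a union of at most two disjoint intervals of length at most $2^kh$. Lemma \ref{expo} thus applies to $H/(2C\ell h)$ with $N\le2\kappa+2$, and it bounds the exponential moment by $Cn^{1/2}$. A union bound over $m$ gives
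\[
\big\|\max_m|U^\ell_m|\big\|_{2p}\le C_p\,\ell\,h\log n .
\]
The variable $P^*:=\max_{i<n}|\overline P_i|$ is $O(1)$ by Lemma \ref{standard}(i), and $U_m=U^\ell_m$ on $\{\ell-1\le P^*<\ell\}$. Hence
\[
\big\|\max_m|U_m|\big\|_p\le C_p\,h\log n\sum_{\ell\ge1}\ell\ \PP[P^*\ge\ell-1]^{1/(2p)}\le C_p\,h\log n .
\]

(ii) The bracket in $R^1_m$ is linear in the increments of $W$ on $[t_i,t_{i+1}]$, with $\F_{t_i}$-measurable coefficients, and it is $O(h^{1/2})$. The variable $w_i$ is an even functional of these increments, and it is $O(h)$. Replacing $K_{i+1}$ by $K_i$ changes each summand by $O(h^2)$. After this replacement the summands are odd in the increments, so they are martingale differences of size $O(h^{3/2})$. Burkholder's inequality gives the claim.

(iii) Fix $k$ and write $\tau=\tau_k$. We first integrate over complete windows. By Lemma \ref{standard}(iii) and \eqref{vsize},
\[
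\zeta_i:=\int_{A_{i,k}}(P_r-\overline P_i)\,v^{i,k}_r\dd r=\zeta_i'+O(\tau^24^{-k}),\qquad
\zeta_i':=\int_{A_{i,k}}L_{i,r}\,v^{i,k}_r\dd r=O(\tau^{3/2}4^{-k}).
\]
Since $\tau^24^{-k}=h^2$, the remainders contribute $O(h)$ in total.

Given $\F_{t_i}$, the factor $L_{i,r}$ is odd and the factor $v^{i,k}_r$ is even in the incremental process of $W$ on $A_{i,k}$. Therefore $\E[\zeta_i'\,|\,\F_{t_i}]=0$. Moreover, $\zeta'_i$ is $\F_{t_i+\tau}$-measurable. Along each of the $2^k$ residue classes of $i$ modulo $2^k$, the $\zeta_i'$ are thus martingale differences. Each class has at most $3/\tau$ members, so Burkholder's inequality yields
\[
\Big\|\max_m\Big|\sum_{i<m}\zeta_i'\Big|\Big\|_p\le C_p\,2^k\,\tau^{-1/2}\,\tau^{3/2}4^{-k}=C_p\,h .
\]

It remains to treat the windows that contain $t_m$. We have
\[
\Big|R^{2,k}_m-\sum_{i<m}\zeta_i\Big|\le\sum_{m-2^k<i<m}\overline\zeta_i,\qquad
\overline\zeta_i:=\int_{A_{i,k}}|P_r-\overline P_i|\,|v^{i,k}_r|\dd r=O(\tau^{3/2}4^{-k}).
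\]
Divide $\{0,\ldots,n-1\}$ into at most $3/\tau$ consecutive blocks of length $2^k$, the last one possibly shorter. The sum of the $\overline\zeta_i$ over one block is $O(h\tau^{1/2})$, and the range $m-2^k<i<m$ meets at most two blocks. The maximum over $m$ therefore has $L^p$-norm at most $C_p\,h\,\tau^{1/2-1/p}\le C_p\,h$.

(iv) Since $P_r=O(1)$, the bound \eqref{vsize} gives $\max_m|R^3_m|=O(n\,\tau_\kappa4^{-\kappa})=O(h)$.
\end{proof}

By \eqref{decomp} and Lemmas \ref{standard} and \ref{terms}, we have $\one_{\Omega_n}\max_m|V_{t_m}|=O(h\log n)$. On the whole probability space, \eqref{recursion} and \eqref{usize} give
\[
V_{t_m}=\sum_{i<m}M_{m-1}\cdots M_{i+1}\,\epsilon_i\qquad\text{with }\epsilon_i=O(h).
\]
Thus $\max_m|V_{t_m}|=O(n)$. As $\PP[\Omega_n^c]$ decays faster than any power of $n$, we conclude that
\[
\max_{m\le n}|V_{t_m}|=O(h\log n).
\]

\medskip\noindent\textit{Step 3: Between the grid points.}
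The suprema of $|M_{i,t}|$, $|S_{r,t}|$ and $|g_{ab}(Y_i)|$ over all their arguments are $O(1)$. By \eqref{usize} and \eqref{maxbound},
\[
\max_{i<n}\int_{t_i}^{t_{i+1}}|u_r|\dd r=O(h\log n).
\]
Inserting this, \eqref{maxWI} and the result of Step 2 into \eqref{recursion}, we obtain \eqref{small}.

\medskip\noindent\textit{Step 4: The coupling.}
Fix $N\geq 1$ and put $\pi x:=(x(j/N))_{0\le j\le N}$. We equip $(\R^d)^{N+1}$ with the norm $|y|_\infty=\max_j|y_j|$. Let $\nu_\theta$ be the law of $\pi Y^\theta$, and let $f$ be smooth with compact support. The chain rule and \eqref{divfree}, applied to $G=f(\pi Y^\theta)$, give
\[
\frac{\mathrm d}{\mathrm d\theta}\int f\dd\nu_\theta=\E\big[\nabla f(\pi Y^\theta)\,\pi\partial_\theta Y^\theta\big]=\E\big[\nabla f(\pi Y^\theta)\,\pi V^\theta\big].
\]
Let $\beta_\theta(y)$ be a jointly Borel version of $\E[\pi V^\theta\,|\,\pi Y^\theta=y]$. The weakly continuous curve $(\nu_\theta)$ then solves the continuity equation $\partial_\theta\nu_\theta+\mathrm{div}(\beta_\theta\nu_\theta)=0$. By Jensen's inequality and \eqref{small},
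\[
\int_0^1\!\!\int|\beta_\theta|_\infty^p\dd\nu_\theta\dd\theta\le(C_p\,h\log n)^p ,
\]
with $C_p$ independent of $N$.

We now use the superposition principle \cite[Theorem 8.2.1]{ags08}. It states that, for a weakly continuous solution of the continuity equation whose velocity is $p$-integrable for some $p>1$, there is a random absolutely continuous curve $(y_\theta)$ such that $y_\theta$ has law $\nu_\theta$ for every $\theta$ and $\dot y_\theta=\beta_\theta(y_\theta)$ for almost every $\theta$. This curve satisfies
\[
\E\big[|y_1-y_0|_\infty^p\big]\le(C_p\,h\log n)^p .
\]
Hence the piecewise linear interpolations of $Y^0$ and $Y^1$ on the grid $\{j/N\}$ are at $\Was_p$-distance at most $C_p\,h\log n$. As $N\to\infty$, they converge to $Y^0$ and $Y^1$ in $L^p$ for the supremum norm. Thus $\Was_p(Y^0,Y^1)\le C_p\,h\log n$. Since $Y^0=X^n$, Lemma \ref{standard}(ii) completes the proof. \qed

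\paragraph{Proof of Theorem \ref{lower}}
Replacing $\lambda$ by $-\lambda$ if necessary, we may assume that $\gamma_\lambda(x_0)>0$. Put $s(x):=|\sigma(x)^\top\lambda|$, and note that $s(x_0)>0$. Choose $\gamma_0>0$ and a closed ball $B$ around $x_0$ on which $s\ge s(x_0)/2$ and $\gamma_\lambda/s^3\ge\gamma_0$.

Let $T\in(0,1]$, to be fixed later, and $m:=\lfloor Tn\rfloor$. With $\chi(z):=(-1)\vee(z\wedge1)$ we define
\[
G_i(x):=\frac{\chi\big(\langle\lambda,x(t_{i+1})-x(t_i)\rangle\big)}{s(x(t_i))\vee(s(x_0)/2)},\qquad
F_n(x):=\max_{i<m}G_i(x)+\min_{i<m}G_i(x).
\]
The functional $F_n$ is Lipschitz, with a constant that does not depend on $n$ or $T$. By Lemma \ref{standard}(ii), it suffices to show that $\Lambda_n:=F_n(Y^1)-F_n(Y^0)$ satisfies
\[
\liminf_{n\to\infty}\frac{\E[\Lambda_n]}{h\log n}>0 .
\]
From \eqref{interp} we get
\[
|G_i(Y^1)-G_i(Y^0)|\le C\,|Y^1_i-Y^0_i|\big(h+|\Delta_iW|+|Y^0_{i+1}-Y^0_i|\big)+C\,|g_{ab}(Y^1_i)I^{ab}_i| .
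\]
So \eqref{maxWI} and Lemma \ref{standard}(ii) imply
\begin{align}\label{L2}
\|\Lambda_n\|_2\le C_0\,h\log n ,
\end{align}
with $C_0$ independent of $T$.

Let $\eta_i:=\sigma(Y^0_i)^\top\lambda/s(Y^0_i)$, with $\eta_i:=e_1$ if the denominator vanishes. Put $\xi_i:=h^{-1/2}\langle\eta_i,\Delta_iW\rangle$. Each $\xi_i$ is standard normal and independent of $\F_{t_i}$, so the $\xi_i$ are i.i.d.

The event $E_n:=\{Y^0_i\in B\text{ for all }i<m\}$ has probability at least $1-CT$. With probability tending to one, the truncation $\chi$ is inactive for all increments of $Y^0$ and $Y^1$. On $E_n$ we therefore have, uniformly in $i<m$,
\begin{align}
G_i(Y^0)&=h^{1/2}\xi_i+O_{\PP}(h),\label{G0}\\
G_i(Y^1)-G_i(Y^0)&=\frac{\langle\lambda,g_{ab}(Y^0_i)\rangle}{s(Y^0_i)}\,I_i^{ab}+O_{\PP}\big(h\sqrt{\log n}\big).\label{G1}
\end{align}

Let $i_+$ and $i_-$ be the indices of the largest and the smallest of $\xi_0,\ldots,\xi_{m-1}$. By classical extreme value theory, $\xi_{i_\pm}^2/(2\log n)\to1$ in probability. Moreover, the gap between each extreme and the next order statistic, multiplied by $\sqrt{2\log m}$, converges in law to a standard exponential variable.

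By \eqref{G0}, \eqref{G1} and \eqref{maxWI}, both $h^{-1/2}G_i(Y^0)$ and $h^{-1/2}G_i(Y^1)$ differ from $\xi_i$ by $O_\PP(h^{1/2}\log n)$ on $E_n$, uniformly in $i$. This is much smaller than the gaps. Hence on $E_n$, outside an event of vanishing probability, the maxima in $F_n(Y^0)$ and $F_n(Y^1)$ are both attained at $i_+$, and the minima at $i_-$.

Next we write $I_i^{ab}=\frac h2\,\xi_i^2\,\eta_i^a\eta_i^b+\rho_i^{ab}$ and claim that
\begin{align}\label{rho}
\E\big[|\rho_i^{ab}|\,\big|\,\F_{t_i},\xi_i\big]\le Ch(1+|\xi_i|).
\end{align}
To see this, use an $\F_{t_i}$-measurable orthonormal basis of $\R^q$ whose first vector is $\eta_i$. In this basis $I^{11}_i=\frac h2(\xi_i^2-1)$, and the integrals $I_i^{ab}$ with $a,b\ge2$ are independent of $\xi_i$. For $b\geq2$, the integrals $I_i^{1b}$ and $I_i^{b1}=\Delta_iW^1\Delta_iW^b-I_i^{1b}$ have conditional second moments at most $Ch^2(1+\xi_i^2)$. This proves \eqref{rho}.

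The variables $\xi_j$, $j>i$, are independent of $\F_{t_{i+1}}$. So \eqref{rho} also holds conditionally on $(\xi_0,\ldots,\xi_{m-1})$, and this vector determines $i_\pm$. It follows that $\rho^{ab}_{i_\pm}=O_\PP(h\sqrt{\log n})$. On $E_n$ we conclude from \eqref{G1} that
\[
\Lambda_n=\frac h2\sum_{i\in\{i_+,i_-\}}\xi_i^2\,\frac{\gamma_\lambda(Y_i^0)}{s(Y_i^0)^3}+O_\PP\big(h\sqrt{\log n}\big)\ge\big(2\gamma_0-o_\PP(1)\big)\,h\log n .
\]
Thus $\delta_n:=\PP[\Lambda_n<\gamma_0h\log n]$ satisfies $\limsup_n\delta_n\le CT$. By \eqref{L2} and the Cauchy--Schwarz inequality,
\[
\E[\Lambda_n]\ge\big(\gamma_0(1-\delta_n)-C_0\,\delta_n^{1/2}\big)\,h\log n .
\]
Choosing $T$ small finishes the proof. \qed

\paragraph{Proof of Theorem \ref{degenerate}}
Since the rank is constant, the orthogonal projection onto the complement of the range of $\sigma(x)$ is continuously differentiable near $x_0$. Applying it to a suitable fixed vector and multiplying by a cut-off function, we obtain a compactly supported $C^1$ function $\phi:\R^d\to\R^d$. It satisfies $\sigma^\top\phi=0$ everywhere, and the numbers $\alpha_{ab}:=\langle\phi(x_0),g_{ab}(x_0)\rangle$ are not all zero.

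Let $m:=\lfloor n^{1/2}\rfloor$. For a path $x$, with $x_i:=x(t_i)$, we define
\[
G(x):=\sum_{i<m}\big\langle\phi(x_i),\,x_{i+1}-x_i-h\mu(x_i)\big\rangle .
\]
By \eqref{interp} we have $G(Y^0)=0$, whereas
\[
G(Y^1)=\sum_{i<m}\langle\phi(Y^1_i),g_{ab}(Y^1_i)\rangle I_i^{ab}=\sum_{i<m}\alpha_{ab}I_i^{ab}+O(mh^{3/2}).
\]
The arrays $(I_i^{ab}/h)_{a,b}$ are i.i.d.\ and centred, and their entries are uncorrelated with variance $1/2$. Hence $n^{3/4}G(Y^1)$ converges in law to a centred normal variable with variance $\frac12\sum_{a,b}\alpha_{ab}^2>0$. In particular, there is $\delta>0$ such that $\PP[|G(Y^1)|\ge\delta n^{-3/4}]\ge3/4$ for all large $n$.

For any two paths $x,y$, summation by parts gives
\[
|G(x)-G(y)|\le C\,\|x-y\|_\infty\,\Xi(x,y),\qquad
\Xi(x,y):=1+\sum_{i<m}\big(|x_{i+1}-x_i|+|y_{i+1}-y_i|\big).
\]
Under any coupling of $Y^1$ and $Y^0$, the mean of $\Xi$ is at most $1+Cmh^{1/2}\le C'$. So $\Xi\le4C'$ with probability at least $3/4$. With probability at least $1/2$, the two coupled paths are therefore at distance at least $\delta n^{-3/4}/(4CC')$. This shows that $\Was_1(Y^1,X^n)\ge c\,n^{-3/4}$ for large $n$. Since $\Was_1(X,Y^1)\le Ch$ by Lemma \ref{standard}(ii), the theorem follows. \qed

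\end{document}
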